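\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}\\}

\title{The Tree Conjecture in Network Creation Games\\ Holds for $\alpha\ge 4n/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the network creation game of Fabrikant et al.~\cite{FLM03}, each of $n$ vertices may buy edges at price $\alpha$, and pays for its edges plus its total distance to the other vertices. The tree conjecture asserts that all Nash equilibria are trees when $\alpha\ge n$. It was previously known for $\alpha>2n$. We prove it for $\alpha\ge 4n/3$. For bipartite equilibria we prove the conjecture in full, with the sharp threshold $\alpha>n-2$.
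\end{abstract}

\section{Introduction}

The {\em network creation game} is played by $n$ agents, who are the vertices of the network they build. Each vertex $v$ chooses a set $E_v$ of incident edges and pays $\alpha$ for each of them. The network $G$ consists of all the edges bought, and every edge can be traversed in both directions. The cost to $v$ is
$$c_v=\alpha\cdot|E_v|+D(v),\qquad\text{where}\quad D(v)=\sum_{u}d_G(u,v)$$
is its {\em connection cost}. The network is a {\em Nash equilibrium} if no vertex can lower its cost by changing its own set of edges. An equilibrium is connected, and none of its edges is bought twice.

Our main result is that every Nash equilibrium is a tree when $\alpha\ge 4n/3$. We also show that a bipartite equilibrium is a tree when $\alpha>n-2$, and that an equilibrium of finite girth $\gamma\ge21$ has $\alpha<n+4n/(\gamma-2)$. We do not settle the range $n\le\alpha<4n/3$ in general.

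\subsection{Background}

The game is due to Fabrikant et al.~\cite{FLM03}, who showed that tree equilibria have constant price of anarchy and conjectured that equilibria are trees once $\alpha$ exceeds a constant. Albers et al.~\cite{AEE14} refuted this, but proved that equilibria are trees for $\alpha\ge 12n\lceil\log n\rceil$. Mamageishvili, Mihal\'ak and M\"uller~\cite{MMM15} found non-tree equilibria with $\alpha=n-3$. The {\em tree conjecture} now refers to the range $\alpha\ge n$.

The known threshold was lowered to $273n$ by Mihal\'ak and Schlegel~\cite{MS13}, to $65n$ in~\cite{MMM15}, to $17n$ by \`Alvarez and Messegu\'e~\cite{AM17}, and to $4n-13$ by Bil\`o and Lenzner~\cite{BL18}. Dippel and Vetta then obtained $3n-3$ in~\cite{DV21} and $2n$ in~\cite{DV24}. The last of these is the best previous bound (see also~\cite{S26}). In a related direction, \`Alvarez and Messegu\'e~\cite{AM19} proved that biconnected components have bounded size when $\alpha>(1+\varepsilon)n$.

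The work closest to ours is~\cite{DV24}. As in~\cite{MS13,MMM15,DV24}, we root a biconnected component at a vertex of least connection cost. As in~\cite{DV24}, we reach a contradiction by charging two units of degree to each independent cycle. Strategies I and II below are versions of deviations in those papers. Part (a) of Strategy III also appears there, and Lemma~\ref{lem:facing} is a form of a lemma in~\cite{MS13}. Our sets $A(v)$ resemble those of~\cite{AM19}.

The improvement comes from two new ingredients. First, a vertex of degree two that is entered by an edge, and followed by a vertex of small degree, must be heavy or have a large connection cost. Second, we let a cycle collect its charge beyond the edge that closes it, as well as above that edge.

We use one earlier result without proof, namely the bound of~\cite{MMM15} for equilibria with a short cycle (Theorem~\ref{thm:short}). Its proof is computer-assisted. Our own arguments use no computation.

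\section{Preliminaries}

Let $G$ be an equilibrium that is not a tree, and let $H$ be a biconnected component of $G$ with at least three vertices. From now on degrees, paths and distances refer to $H$. The {\em weight} $w(v)\ge1$ of $v\in H$ is the number of vertices of $G$ whose nearest vertex in $H$ is $v$. We write $w(X)$ for the total weight of a set $X$, so $w(H)=n$. For $u\in H$,
$$D(u)=\sum_{z\in H}w(z)\,d(u,z)+K,$$
where $K$ does not depend on $u$. Our strategy changes only involve edges between vertices of $H$, so they do not affect $K$. We write $u\to v$ if $u$ buys the edge $uv$.

\subsection{Depths and Detours}

Fix a {\em root} $r\in H$ minimizing $D$ over $H$, and put $\Delta(v)=D(v)-D(r)\ge0$. The {\em depth} of $v$ is $h(v)=d(r,v)$. Its {\em parents} are its neighbours at depth $h(v)-1$, and its {\em children} are those at depth $h(v)+1$. An edge $u\to v$ is
\begin{itemize}
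\item an {\em up-edge} if $v$ is a parent of $u$;
\item {\em flat} if $h(u)=h(v)$;
\item {\em redundant} if $u$ is one of several parents of $v$;
\item {\em essential} if $u$ is the only parent of $v$.
\end{itemize}
Edges of the first three kinds are {\em loose}.

Let $A(v)$ be the set of vertices all of whose shortest paths to $r$ contain $v$, and let $a(v)=w(A(v))$. Any two such sets are nested or disjoint. Every parent of a vertex in $A(v)\setminus\{v\}$ lies in $A(v)$.

\begin{theorem}[\cite{MMM15}]\label{thm:short}
If a Nash equilibrium contains a cycle of length at most $10$, then $\alpha\le1.3n$.
\end{theorem}

So the case of interest is girth at least $11$, which has the following consequences.

\begin{observation}\label{obs:girth}
Suppose $H$ has girth at least $11$.
\begin{enumerate}[(i)]
\item Every path with at most five edges is a shortest path.
\item The ends of a flat edge have depth at least $5$. A vertex with two parents has depth at least $6$.
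\item Let $x\in A(u)$ with $h(x)\le h(u)+4$. If $xy$ is flat, or is a redundant edge bought by $x$, then $y\notin A(u)$.
\end{enumerate}
\end{observation}
\begin{proof}
A failure of any of these statements closes a cycle of length at most $10$.
\end{proof}

Suppose the girth is at least $11$ and $u\to v$ is essential. Let $x\in A(v)$ be $v$ or a child of $v$, and let $xy$ be an edge as in (iii). Every descendant $z$ of $v$ can be reached from $r$ without passing through $u$: take a shortest path to $y$, cross to $x$, climb to $v$, and descend to $z$. The length of this route exceeds $h(z)$ by
$$\kappa=\begin{cases}1\ \text{($xy$ flat)}\quad\text{or}\quad 2\ \text{($xy$ redundant)}&\text{if }x=v,\\ 3\ \text{($xy$ flat)}\quad\text{or}\quad 4\ \text{($xy$ redundant)}&\text{if $x$ is a child of $v$.}\end{cases}$$
We say that $uv$ has {\em detour} $\kappa$. In the second case $x$ itself is reached with excess $\kappa-2$.

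\subsection{Basic Strategic Options for a Vertex}

We mainly use three kinds of strategy change. The first two involve buying an edge to the root.

\begin{claim}[Strategy I]\label{cl:one}
Let $v$ buy a loose edge $e$. Define
$$\varphi_v(z)=\max\{0,\ 1+h(z)-d_{H-e}(v,z)\}\qquad\text{and}\qquad\Phi_v(X)=\sum_{z\in X}w(z)\varphi_v(z).$$
Then
\begin{equation}\label{eq:one}
\Delta(v)+\Phi_v(H)\le n.
\end{equation}
\end{claim}
\begin{proof}
Let $v$ swap $e$ for $vr$. Since $e$ is loose, every $z$ has a shortest path to $r$ avoiding $e$, except possibly when $e$ is an up-edge and $z\in A(v)$. In that case $v$ still reaches $z$ in $h(z)-h(v)$ steps. So the new distance to every $z$ is at most $1+h(z)-\varphi_v(z)$. The new connection cost is therefore at most $D(r)+n-\Phi_v(H)$, and it cannot be less than $D(v)$.
\end{proof}

We always estimate $\varphi_v$ in the same way. If $d_{H-e}(v,u)\le j$, and $z$ is reached from $u$ by a descending path avoiding $e$, then
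\begin{equation}\label{eq:gain}
\varphi_v(z)\ge h(u)+1-j.
\end{equation}
In particular, \eqref{eq:gain} holds for all $z\in A(u)$ when $e$ has an end outside $A(u)$. Where we need this last condition, Observation~\ref{obs:girth}(iii) supplies it.

\begin{claim}[Strategy II]\label{cl:two}
Let $u\ne r$ buy two edges $e_1,e_2$, each of which is loose or has a detour $\kappa_i$. Let $T$ be a shortest path tree rooted at $r$ whose subtree at $u$ is $A(u)$. If $e_i$ is essential, let $t_i$ be the weight of the subtree of $T$ below $e_i$, and let $L_i\le\kappa_it_i$ be the total weighted excess of the detours to that subtree. If $e_i$ is loose, let $\kappa_i=t_i=L_i=0$. Then
\begin{equation}\label{eq:two}
\alpha\le n-2+L_1+L_2.
\end{equation}
\end{claim}
\begin{proof}
Such a tree exists because every vertex outside $A(u)$, other than $r$, has a parent outside $A(u)$. Let $u$ sell $e_1,e_2$ and buy $ur$, saving $\alpha$. A vertex $z\notin A(u)$ is now within distance $1+h(z)$ of $u$. A vertex below $e_i$ is within $1+h(z)$ plus its excess. Every other $z\in A(u)$, including $u$, is within $h(z)-h(u)\le h(z)-1$. So the new connection cost is at most $D(r)+n-2+L_1+L_2$, while $D(u)\ge D(r)$.
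\end{proof}

The root buys no loose edge, so~\eqref{eq:two} gives the following.

\begin{observation}\label{obs:loose}
If $\alpha>n-2$, then every vertex buys at most one loose edge.
\end{observation}

The third strategy concerns vertices of degree two. Call $v$ {\em thin} if it has exactly two neighbours $u$ and $y$, and $u\to v$. We say that $v$ is {\em entered} from $u$ and that $y$ is its {\em successor}. Define
$$Q=\{z: d(u,z)=d(y,z)+2\},\qquad W=\{z: d(u,z)=d(y,z)+1\}.$$
For $z\notin Q\cup\{v\}$, no shortest path from $u$ to $z$ uses $v$.

\begin{claim}[Strategy III]\label{cl:three}
Let $H$ be triangle-free, and let $v$ be thin with a successor $y$ of degree $k$. Then
\begin{enumerate}[(a)]
\item $w(y)\le w(Q)\le w(v)$;
\item $w(W)+2w(Q)\le 2(k-1)w(v)+2w(y)$;
\item $\Delta(v)\ge n-2w(v)-2w(Q)-w(W)\ge n-2k\,w(v)-2w(y)$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) We have $y\in Q$. If $u$ swaps $uv$ for $uy$, its distance to $v$ rises by one, its distance to each vertex of $Q$ falls by one, and no other distance rises.

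(b) Let $u$ swap $uv$ for $us$, where $s\ne v$ is a neighbour of $y$. Its distance to $v$ rises by at most two, and no other distance rises. If $d(s,z)<d(y,z)$, then its distance to $z$ falls by two for $z\in Q$ and by one for $z\in W$. Every $z\in (Q\cup W)\setminus\{y\}$ satisfies $d(s,z)<d(y,z)$ for some such $s$. Summing over the $k-1$ choices of $s$ gives (b).

(c) The difference $d(v,z)-d(u,z)$ equals $-1$ on $Q\cup\{v\}$, equals $0$ on $W$, and equals $1$ elsewhere. Since $\Delta(v)\ge D(v)-D(u)$, the first inequality follows. The second follows from (b).
\end{proof}

\section{Equilibria Conditions}

Throughout this section $\alpha>n-2$ and $H$ has girth at least $11$.

Adapting a term from~\cite{MS13,MMM15}, we call a vertex a {\em shopper} if it buys a flat or redundant edge. This edge is unique, and its other end is the {\em head} of the shopper. Shoppers have depth at least $5$. A {\em junction} is a vertex that has at least two parents and buys no up-edge. By Observation~\ref{obs:loose}, a shopper is either a junction or the lower end of an essential edge. In the second case we call it {\em simple}.

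For a simple shopper $x$ we write $h$ for its depth, $y$ for its head and $p$ for its parent. If $p$ has a unique parent, we call it $g$.

\subsection{Shoppers and Thin Vertices}

We begin with the parents of simple shoppers.

\begin{lemma}\label{lem:parent}
Let $x$ be a simple shopper. If $p$ buys a loose edge, then $\alpha<n+2n/(h+1)$. If $p$ is also the parent of another simple shopper, then $\alpha<n+2n/h$.
\end{lemma}
\begin{proof}
Apply Strategy II at $p$ with $e_1=px$. The detours are at most $2$. Strategy I at $x$ gives
\begin{equation}\label{eq:sibling}
(h+1)t_1+(h-1)t_2\le n,
\end{equation}
which proves the first statement. For the second, add~\eqref{eq:sibling} to its symmetric version to get $t_1+t_2\le n/h$.
\end{proof}

Next, two nearby thin vertices cannot face each other.

\begin{lemma}\label{lem:facing}
No path of length $2$, $3$ or $4$ joins two thin vertices while avoiding the edges that enter them.
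\end{lemma}
\begin{proof}
Let $v,v'$ be the ends of such a path. Extending it by the edge entering $v$ gives a shortest path. So the set $Q$ of $v$ contains both $v'$ and the successor of $v$. By Claim~\ref{cl:three}(a), $w(v)>w(v')$. Symmetrically, $w(v')>w(v)$.
\end{proof}

Strategies I and III bound $\Delta(v)$ from opposite sides. The next three lemmas exploit this.

\begin{lemma}\label{lem:thin}
If a thin vertex $v$ buys a loose edge and its successor has degree $k$, then
$$\Phi_v(H-v)\le(2k+1-h(v))\,w(v).$$
\end{lemma}
\begin{proof}
Claim~\ref{cl:three} gives $n-\Delta(v)\le(2k+2)w(v)$. Combine this with~\eqref{eq:one} and $\varphi_v(v)=h(v)+1$.
\end{proof}

\begin{lemma}\label{lem:x}
Let $x$ be a simple shopper of degree two. Then
\begin{enumerate}[(i)]
\item $\deg y\ge3$ and $\deg p\ge3$;
\item if $h=5$, then $a(p)\le n/6$;
\item if $\deg y=3$, then $h\le6$ and $a(g)<2a(p)$.
\end{enumerate}
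\end{lemma}
\begin{proof}
The vertex $x$ is thin. Let $Q,W$ be its sets and let $\omega=w(x)$. Since $\varphi_x(p)>0$, Lemma~\ref{lem:thin} gives $h\le2\deg y$. Hence $\deg y\ge3$, and $h\le6$ if $\deg y=3$. In the latter case $g$ is defined, and the lemma also gives
$$4(a(p)-\omega)+2(a(g)-a(p))\le2\omega.$$
So $a(g)-a(p)<\omega<a(p)$, proving (iii).

Suppose $\deg p=2$. If $z\notin Q\cup\{x,p\}$, then $d(p,z)\le d(x,z)$. So a shortest path from $p$ to $z$ starts with $g$, and $d(x,z)-d(g,z)\ge1$. This difference is $0$ at $p$ and at least $-2$ on $Q\cup\{x\}$. Therefore
$$\Delta(x)\ge D(x)-D(g)\ge n-w(p)-3\omega-3w(Q)\ge n-w(p)-6\omega.$$
But~\eqref{eq:one} gives $\Delta(x)\le n-4w(p)-6\omega$. This contradiction proves (i).

For (ii), note that $\Delta(x)\ge D(x)-D(y)\ge2w(Q)+2w(W)-n$. Adding twice the first inequality of Claim~\ref{cl:three}(c) yields
$$3\Delta(x)\ge n-4\omega-2w(Q)\ge n-6\omega.$$
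On the other hand, \eqref{eq:one} gives $\Delta(x)\le n-2\omega-4a(p)$. Hence $a(p)\le n/6$.
\end{proof}

\begin{lemma}\label{lem:p}
Let $x$ be a simple shopper of degree three such that $p$ has degree two and $g\to p$. Put $\omega=w(p)$, $t=a(x)$ and $s=a(g)-a(p)$. Let $\kappa=1$ if $xy$ is flat, and $\kappa=2$ otherwise.
\begin{enumerate}[(i)]
\item We have $t\le\omega$ and $(h-6)\omega+(h-2)s\le(\kappa+2)t$. Consequently $h\le7+\kappa$ and $a(g)<2a(p)$.
\item $\deg g\ge3$.
\item Suppose $xy$ is flat, and $g$ buys another edge that is loose or has detour at most $3$. Then
$$\alpha\le2h\omega+3t\qquad\text{and}\qquad\alpha\le n+2\omega+3t+3s.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q,W$ be the sets of the thin vertex $p$. Since $A(x)\subseteq Q$, Claim~\ref{cl:three} gives
\begin{equation}\label{eq:p}
t\le w(Q)\le\omega,\qquad w(W)+2w(Q)\le4\omega+2t,\qquad\Delta(p)\ge n-6\omega-2t.
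\end{equation}

(i) Let $p$ swap $px$ for $pr$, and compare its new distances with $1+h(z)$. They are larger by at most $\kappa$ on $A(x)$, smaller by $h$ at $p$, smaller by at least $h-2$ on $A(g)\setminus A(p)$, and no larger elsewhere. Thus
$$\Delta(p)\le n+\kappa t-h\omega-(h-2)s.$$
With~\eqref{eq:p} this gives the stated inequality. As $s>0$ and $t\le\omega$, it implies $h\le7+\kappa$. If $s\ge a(p)=\omega+t$, it implies $2\omega+3t\le4t$, contradicting $t\le\omega$.

(ii) Suppose $\deg g=2$, and let $f$ be the parent of $g$. If $f\to g$, then $g$ is thin and Claim~\ref{cl:three}(a) gives $w(g)\ge a(p)$, contradicting (i). So $g\to f$. Every vertex outside $Q\cup\{g,p\}$ is closer to $f$ than to $g$, and hence
$$\Delta(g)\ge D(g)-D(f)\ge n-2w(g)-4\omega.$$
But~\eqref{eq:one} gives $\Delta(g)\le n-4a(g)\le n-4w(g)-4\omega$, a contradiction.

(iii) For $z\in Q$ let $\psi(z)=\max\{0,1+h(z)-d(g,z)\}\le h-1$, and put $\Psi=\sum_{z\in Q}w(z)\psi(z)$. We consider two strategy changes.

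First, let $p$ sell $px$. Its distances rise by at most one on $W$ and do not rise outside $Q\cup W$. It can reach $z\in Q$ through $r$ in $h-1+h(z)$ steps, or one step more if $z\in A(x)$. The old distance was $d(g,z)-1$. Using~\eqref{eq:p},
\begin{equation}\label{eq:sell}
\alpha\le w(W)+(h-1)w(Q)+\Psi+t\le(h+1)\omega+3t+\Psi.
\end{equation}
Since $\Psi\le(h-1)\omega$, the first bound follows.

Second, let $g$ swap its other edge for $gr$. Its new distance to $z$ exceeds $1+h(z)$ only if that edge is an essential edge $gv$ and $z\in A(v)$. The excess is then at most $3$, and $a(v)\le s$. Moreover, $g$ keeps its shortest paths to $Q\cup\{p\}$. Hence
$$0\le\Delta(g)\le n+3s-(h-1)\omega-\Psi.$$
Adding this to~\eqref{eq:sell} gives the second bound.
\end{proof}

\subsection{The Key Lemma}\label{sec:key}

Now assume $\alpha\ge4n/3$. By Lemma~\ref{lem:parent}, the parent of a simple shopper buys no loose edge. In particular, $gp$ is essential whenever $g$ is defined. We single out some kinds of simple shopper $x$.
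\begin{itemize}
\item $x$ is {\em large} if $h=5$, the edge $xy$ is redundant, and $a(p)>n/6$. Then $\deg x\ge3$ by Lemma~\ref{lem:x}(ii).
\item $x$ is {\em critical} if it is not large, $\deg x=3$ and $\deg p=2$. Then Lemma~\ref{lem:p} applies.
\item A critical shopper with $xy$ flat and $h\ge6$ is {\em heavy} if
$$(h-2)w(p)+h\,a(x)\ \ge\ \begin{cases}5n/9&\text{if }h=6,\\ 2n/3&\text{if }h\ge7,\end{cases}$$
and is {\em light} otherwise. Heavy and light shoppers have depth at most $8$.
\end{itemize}
If the head $y$ buys a loose edge, then~\eqref{eq:gain} shows that
\begin{equation}\label{eq:head}
\Phi_y(A(p))\ \begin{cases}>n/2&\text{if $x$ is large,}\\ \ge5n/9&\text{if $x$ is heavy,}\\ \ge2n/3&\text{if $x$ is heavy and }h\ge7.\end{cases}
\end{equation}
We will add such bounds for two different sets $A(\cdot)$. In each instance the two sets are disjoint, since otherwise one would contain the other and $H$ would have a cycle of length at most seven.

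Each simple shopper $x$ now {\em marks} some essential edges. We process the shoppers in order of decreasing depth.
\begin{enumerate}[Type 1.]
\item If $x$ is not large, it marks $p\to x$.
\item If $\deg x=2$, the edge $xy$ is flat, and $\deg y=3$, it marks $g\to p$.
\item If $x$ is critical, and either $h=5$ or $x$ is light, it marks $g\to p$.
\item If $x$ is heavy, $y$ is a simple shopper of degree three, and the parent $p'$ of $y$ has a unique parent $g'$, it marks $g'\to p'$.
\item If $x$ is heavy, and $y$ has degree three and buys a marked edge but no loose edge, it marks the edge $p'\to y$ from the unique parent $p'$ of $y$.
\end{enumerate}
Edges of Type 1 have detour at most $2$. Edges of Types 2 and 4 have detour $3$, and edges of Type 5 have detour $1$; in these three cases the detour uses the flat edge $xy$.

\begin{lemma}\label{lem:key}
Let $\alpha\ge4n/3$.
\begin{enumerate}[(a)]
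\item No vertex buys two edges that are each loose or marked, except that a vertex at depth $3$ may buy an up-edge and an edge of Type 3.
\item A vertex that buys an edge of Type 2, 3, 4 or 5 has degree at least three.
\item No edge is marked twice.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), suppose $u$ buys two such edges $e_1,e_2$, and that they do not form the stated exception. By Observation~\ref{obs:loose}, at least one is marked. We use the notation of Strategy II, which shows that $L_1+L_2\le n/3$ is impossible. In each case below we assume that no earlier case applies.

\case{Case 1: Both edges have Type 2 or 3}
By Lemmas~\ref{lem:x}(iii) and~\ref{lem:p}(i), the lower ends $v_1,v_2$ satisfy $a(v_i)>a(u)/2$. But $A(v_1)$ and $A(v_2)$ are disjoint subsets of $A(u)$.

\medskip\noindent
At depth $3$ the only loose edges are up-edges, and the only marked edges have Type 2 or 3. So if $h(u)=3$, we may now assume that $e_2$ is an up-edge.

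\case{Case 2: $e_1$ has Type 3}
Here $h(u)\ge4$, so the marking shopper is light. Use the notation and the bounds of Lemma~\ref{lem:p}. If $h=6$, then $12\omega+3t\ge4n/3$ and $4\omega+6t<5n/9$, so $t<n/45$. Also $s\le3t/4$. Therefore
$$\alpha-n\le(2\omega+3t)+\tfrac94t<\tfrac5{18}n+\tfrac1{20}n<\tfrac13n.$$
If $h\ge7$, put $m=(h-2)\omega\ge5\omega$. Then $\frac{14}5m+3t\ge4n/3$ and $m+7t<2n/3$, so $t<8n/249<n/30$. Also $s\le3t/5$. Therefore
$$\alpha-n\le2\omega+\tfrac{24}5t\le\tfrac25(m+7t)+2t<\tfrac4{15}n+\tfrac1{15}n=\tfrac13n.$$

\case{Case 3: $e_1$ has Type 2}
Let $x$ be the marking shopper, and put $\omega=w(x)$ and $b=t_1-\omega$. Then $L_1\le\omega+3b$, and Lemma~\ref{lem:thin} gives
$$(h-1)b+(h-3)t_2\le(7-h)\omega.$$
If $h=5$, then $L_2=0$ and $4b\le2\omega$. Moreover $6\omega+4b\le n$ by~\eqref{eq:one}. So
$$L_1\le\tfrac5{16}(6\omega+4b)+\tfrac7{16}(4b-2\omega)\le\tfrac5{16}n.$$
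If $h=6$, then $5b+3t_2\le\omega$, and $7\omega\le n$ by~\eqref{eq:one}. So $L_1+L_2\le\omega+3b+3t_2\le2n/7$.

\case{Case 4: $e_1$ has Type 4}
Let $y$ be the head of the marking shopper. It has depth at least $6$, so~\eqref{eq:one} at $y$ and~\eqref{eq:head} give $5t_1+3t_2\le4n/9$. If $\kappa_2\le2$, then $L_1+L_2\le3t_1+2t_2\le8n/27$. Otherwise $e_2$ also has Type 4. Adding the symmetric inequality gives $t_1+t_2\le n/9$, so $L_1+L_2\le n/3$.

\case{Case 5: $e_1$ has Type 1}
If $\kappa_2\le1$, then~\eqref{eq:sibling} gives $L_1+L_2\le2t_1+t_2\le n/3$. Otherwise $e_2$ has Type 1, and its lower end buys a redundant edge. Lemma~\ref{lem:parent} forces this shopper to have depth $5$. As it is not large, $L_1+L_2\le2a(u)\le n/3$.

\case{Case 6: $e_1$ has Type 5}
The lower end $y$ of $e_1$ has depth at least $6$ and buys a marked edge. Follow marked edges downwards from $y$ until one of Type 1, 2, 3 or 4 is met. Edges of Type 5 end at depth at most $8$, so this leads to a shopper in $A(y)$ of depth at most $9$. It is within distance three of $y$, so~\eqref{eq:one} at that shopper gives $4t_1+2t_2\le n$. Now $e_2$ is loose or has Type 5. In the first case $L_1\le n/4$. In the second, the symmetric inequality gives $L_1+L_2\le t_1+t_2\le n/3$. This proves (a).

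\medskip
For (b), Type 3 is covered by Lemma~\ref{lem:p}(ii). For the other types, suppose the buyer $u$ has degree two. By (a), it is thin and entered from its parent. For Type 2, Claim~\ref{cl:three}(a) gives $w(g)\ge a(p)$, contradicting Lemma~\ref{lem:x}(iii). For Types 4 and 5, the path $p,x,y,p',g'$ or $p,x,y,p'$ contradicts Lemma~\ref{lem:facing}.

For (c), let $v$ be the lower end of a marked edge. For Type 1 it is a shopper. For the other types it buys a marked edge, so by (a) it is not a shopper and that marked edge is unique. In Type 3 we have $\deg v=2$. In Types 2 and 4 we have $\deg v\ge3$, by Lemmas~\ref{lem:x}(i) and~\ref{lem:facing}, and the marked edge of $v$ ends at a shopper of degree two and three, respectively. In Type 5 we have $\deg v=3$ and $h(v)\ge6$, whereas $h(v)\le5$ in Type 2. Within each type, the edge determines the marking shopper.

It remains to exclude an edge of both Types 4 and 5. In that event $v$ is the head of a heavy shopper $x$ of depth $h$. Also, a child $y^*$ of $v$ is a shopper, and is the head of a heavy shopper of depth $h+1\ge7$. By~\eqref{eq:gain} and~\eqref{eq:head},
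$$\Phi_{y^*}(H)\ge\tfrac23n+(h-3)w(p)+(h-1)a(x)\ge\tfrac23n+\tfrac34\cdot\tfrac59n>n,$$
contradicting~\eqref{eq:one}.
\end{proof}

\section{The Tree Conjecture holds for $\alpha\ge4n/3$}

Give every vertex $v$ of $H$ exactly $\deg v-2$ {\em tokens}, and two more if $v$ is a junction.

\begin{observation}\label{obs:tokens}
Let $\alpha>n-2$. If there are $S$ shoppers, then there are $2S-2$ tokens.
\end{observation}
\begin{proof}
Let $J$ be the number of junctions. Each vertex other than $r$ and the junctions is the lower end of exactly one essential edge or up-edge, and a junction is the lower end of none. The remaining edges correspond to the shoppers. So $|E(H)|=|V(H)|-1-J+S$, and the number of tokens is $2|E(H)|-2|V(H)|+2J=2S-2$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\alpha\ge4n/3$, then every Nash equilibrium is a tree.
\end{theorem}
\begin{proof}
Suppose not, and take $H$ as above. By Theorem~\ref{thm:short}, its girth is at least $11$. Mark edges as in Section~\ref{sec:key}. We will give two tokens to every shopper, contradicting Observation~\ref{obs:tokens}.

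First come the {\em obligations}. A shopper that is a junction keeps two of its own tokens. A simple shopper of degree at least three keeps one. A vertex of degree at least three that buys a marked edge gives one token to the shopper that marked it. By Lemma~\ref{lem:key}, each vertex has at most one obligation, and every mark of Type 2, 3, 4 or 5 delivers a token.

By Lemma~\ref{lem:x}(i), a simple shopper $x$ and its parent do not both have degree two. So $x$ now lacks at most one token, which it {\em requests} as follows.
\begin{enumerate}[(R1)]
\item If $\deg x=2$ and $x$ made no mark of Type 2, it asks $y$.
\item If $x$ is not large, $\deg p=2$ and $\deg x\ge4$, it asks $x$ itself.
\item If $x$ is large, it asks $y$.
\item If $x$ is heavy, $y$ is a simple shopper of degree three, and the parent $p'$ of $y$ is a junction, it asks $p'$.
\item If $x$ is critical, made no mark of Type 3, 4 or 5, and is not covered by (R4), it asks $y$. Here $h\ge6$, and either $x$ is heavy or $xy$ is redundant.
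\end{enumerate}

We make one adjustment. Suppose that in (R3) or (R5) the head $y$ has degree two and is not a junction. Then $y$ buys an up-edge $yy'$. This is immediate if $y$ has two parents, and otherwise it follows from Lemma~\ref{lem:facing} applied to the path $p,x,y$. We {\em redirect} the request to $y'$.

We claim that $\deg y'\ge4$. If not, Lemma~\ref{lem:thin} gives $\Phi_y(H-y)\le w(y)$, because $h(y)\ge6$. In (R3) this contradicts~\eqref{eq:head}, since $7w(y)\le n$ by~\eqref{eq:one}. In (R5) we have $\varphi_y(p)\ge4$, and $w(p)\ge w(y)$ by Claim~\ref{cl:three}(a), which is again a contradiction.

Call a request {\em local} if it is redirected or is made under (R1), (R2) or (R5). A local request travels along one of the paths
$$x,y\qquad\quad p,x\qquad\quad p,x,y\qquad\quad y,y'.$$
Each starts at a thin vertex and avoids the edge entering it. Distinct local requests use distinct last edges. Two of them arriving at the same vertex would therefore contradict Lemma~\ref{lem:facing}. So {\em each vertex receives at most one local request}.

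We now check that every vertex $z$ can meet its obligation and all of its requests.

\case{Case 1: $z$ has a unique parent}
Only a local request is possible. If $\deg z\ge4$, then $z$ has at least two tokens and owes at most one. Otherwise a request can only come from a heavy shopper under (R5), with $\deg z=3$. Then $z$ is not a shopper, or else Type 4 or (R4) would apply. It buys no marked edge, or else Type 5 would apply by Lemma~\ref{lem:key}(a). So its token is free.

\case{Case 2: $z$ is a junction but not a shopper}
Here $z$ has $\deg z$ tokens. Requests other than (R4) arrive along distinct edges not bought by $z$, while an obligation corresponds to an edge bought by $z$. So there are enough tokens unless $z$ receives a request (R4).

Suppose it does. This request is unique, because $z$ buys only one marked edge. It comes from a heavy shopper of depth at least $7$ whose head $y$ is a child of $z$. If $z$ were also the head of a large shopper with parent $\bar p$, then~\eqref{eq:gain} would give $\Phi_y(A(\bar p))\ge2a(\bar p)>n/3$. Together with~\eqref{eq:head}, this contradicts~\eqref{eq:one}. So $z$ needs at most three tokens: one for its obligation, one for (R4) and one for a local request. It has $\deg z\ge3$ tokens.

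\case{Case 3: $z$ has at least two parents and buys a loose edge}
Either $z$ is a shopper and a junction, or it buys an up-edge and has no obligation. In both situations it has $\deg z-2$ tokens left. By~\eqref{eq:one} and~\eqref{eq:head}, it is the head of at most one large shopper. So it receives at most two requests, and we are done if $\deg z\ge4$. If $\deg z=2$, it receives none, by Lemma~\ref{lem:x}(i) and the redirection.

Finally, suppose $\deg z=3$ and $z$ receives both a local request and a request from a large shopper. Then $h(z)=6$, and the large shopper contributes more than $n/2$ to $\Phi_z(H)$. The local request has two possible sources. One is a heavy shopper, which contributes at least $5n/9$ by~\eqref{eq:head}. The other is a shopper $x$ of degree two at depth $5$ that buys the redundant edge $xz$.

In the latter case, let $Q,W$ be the sets of $x$. The edge $xz$ lies on a cycle of length at most $12$. Selling it raises the distances from $x$ by at most $10$ on $Q$, by at most $1$ on $W$, and not at all elsewhere. By Claim~\ref{cl:three},
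$$\alpha\le w(W)+10w(Q)\le12w(x)+2w(z).$$
Hence $\Phi_z(\{x,z\})\ge5w(x)+7w(z)\ge\frac5{12}\alpha\ge\frac59n$. For either source we obtain $\Phi_z(H)>n$, contradicting~\eqref{eq:one}.

\medskip
All requests can thus be met, and every shopper receives two tokens.
\end{proof}

\section{Bipartite Equilibria and Equilibria of Large Girth}

Neither result in this section uses Theorem~\ref{thm:short}. In a bipartite equilibrium there are no flat edges, and a count that proceeds one depth at a time gives the full conjecture.

\begin{theorem}\label{thm:bip}
If $\alpha>n-2$, then every bipartite Nash equilibrium is a tree.
\end{theorem}
\begin{proof}
Suppose $H$ is bipartite. We first show that no vertex $x$ of degree two buys a loose edge $e$ and has its other edge bought by a parent $p$. Such an $x$ is thin, and $W=\emptyset$ by parity. So Claim~\ref{cl:three} gives $\Delta(x)\ge n-4w(x)$. With $h=h(x)$, inequality~\eqref{eq:one} then gives
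$$(h+1)w(x)+(h-1)w(p)\le4w(x),$$
and so $h\le2$. If $x$ sells $e$, it can still reach each $z$ through $r$ in $h+h(z)$ steps. This overestimates its distance to $x$ by $2h$ and its distance to $p$ by $2h-2$. Thus
$$\alpha\le hn-\Delta(x)-2h\,w(x)-(2h-2)w(p).$$
For both $h=1$ and $h=2$ the right-hand side is at most $n-2$, a contradiction.

Let $o_j$ be the number of redundant edges between depths $j$ and $j+1$, and let $s_j$ be the number of other edges between them. Fix $j\ge1$. Among the vertices at depth $j$, let $n_1$ count those with one parent and $n_2$ the junctions. The rest buy an up-edge; let $n_3$ count those with exactly two parents and $n_4$ those with more. Observation~\ref{obs:loose} gives
$$o_j\le n_1+n_2,\qquad o_{j-1}\ge2n_2+n_3+2n_4,\qquad s_{j-1}=n_1+n_3+n_4.$$
By the first paragraph and Observation~\ref{obs:loose}, every vertex counted by $n_1$ or $n_3$ is joined to a child by an edge that is not redundant. So $s_j\ge n_1+n_3$, and
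$$o_{j-1}-2s_{j-1}\ge2n_2-2n_1-n_3\ge2o_j-4n_1-n_3\ge2(o_j-2s_j).$$
At the greatest depth, $o_j=s_j=0$. By induction, $o_0\ge2s_0$. But $o_0=0$ and $s_0=\deg r>0$.
\end{proof}

The threshold is sharp, since the directed $4$-cycle is an equilibrium for $\alpha=2=n-2$. For larger odd $n=2s+3$ it cannot be lowered below $n-3$, the value in the examples of~\cite{MMM15}. To see this, take $\alpha=2s$. Let the three vertices on the larger side of $K_{2,3}$ buy all its edges, and let each of the other two buy $s-1$ pendant edges. Each of the three pays $8s+2$ and can do no better with any number of edges. The other vertices cannot sell an edge, and gain at most $2s$ from each additional one.

\begin{theorem}
If a Nash equilibrium has finite girth $\gamma\ge21$, then $\alpha<n+\frac{4n}{\gamma-2}$.
\end{theorem}
\begin{proof}
Suppose not. Every shopper has depth $h\ge(\gamma-2)/2>9$, so $\alpha\ge n+2n/h$. By Lemma~\ref{lem:parent}, the parents of simple shoppers are distinct and buy no loose edges.

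Let each shopper that is a junction keep two of its tokens. Let each simple shopper take one token from itself and one from its parent. If one of these two vertices has degree two, then it is thin, and Lemmas~\ref{lem:x} and~\ref{lem:p}(i) show that its successor has degree at least four. Take the missing token from that successor, which has one to spare. These successors are distinct by Lemma~\ref{lem:facing}. Every shopper now has two tokens, contradicting Observation~\ref{obs:tokens}.
\end{proof}

\section{Conclusion}

We have reduced the open range of the tree conjecture to $n\le\alpha<4n/3$. Any counterexample must contain an odd cycle, and if $\alpha\ge(1+\varepsilon)n$ its girth is at most $\max\{20,\,2+4/\varepsilon\}$.

The constant $4/3$ reflects the cost of the detours in Strategy II, which is greatest for shoppers at depths $5$ and $6$. Finer charging at those depths may lower it. Reaching $\alpha\ge n$ seems to require a further idea for directed paths and cycles of flat edges through vertices of degree three. The detours there are cheap but never free, and the count in Theorem~\ref{thm:bip} does not extend to them.

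\end{document}
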